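\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\co}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Simultaneous nonvanishing in Galois orbits via low-lying zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a fixed odd prime, and let $\eta_1\neq\eta_2$ be imprimitive characters modulo a large power $q$ of $p$. Assuming the Generalized Riemann Hypothesis, Bui, Florea and Ngo showed that $L(1/2,\chi\eta_1)L(1/2,\chi\eta_2)\neq0$ for a positive proportion of the characters $\chi$ in any Galois orbit of conductor $q$. We give a short proof of their theorem, with the proportion $1/32-o(1)$ for every $p$. It uses the explicit formula, the first three moments of sums over primes, and the Cauchy--Schwarz inequality. Mollifiers, moments of $L$-values and the $p$-adic Roth theorem are not needed. The same argument gives a positive proportion in thin orbits of size at least $q^{19/20}$.
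\end{abstract}

\maketitle

\section{Introduction and statement of results}

One of the first things one would like to know about an $L$-function is whether it vanishes at the central point. For Dirichlet $L$-functions this should never happen, a prediction that goes back to Chowla \cite{Cho65} in the quadratic case. Iwaniec and Sarnak \cite{IS99} used a mollifier to confirm it for a proportion $1/3-o(1)$ of the primitive characters to a large modulus, and Durkan and Pearce-Crump \cite{DP26} have recently reached $3/8-o(1)$. Under the Generalized Riemann Hypothesis (GRH), the one-level density of zeros gives $1/2-o(1)$; see Murty \cite{Mur90} and Hughes and Rudnick \cite{HR03}.

Since these proportions do not exceed $1/2$, they do not show that two twists are ever nonzero together. Results of that kind have been obtained from higher mollified moments. For prime moduli, Zacharias \cite{Zac19} treated three twists, and Bui, Florea and Milinovich treated, under GRH, four twists by suitable characters of small conductor (see the account in \cite{BFM26}).

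Our subject is the same question for Galois orbits. Let $q=p^k$, where $p$ is a fixed odd prime, and let $\boldsymbol\mu_n$ be the group of $n$th roots of unity. The characters modulo $q$ take their values in $\Q(\boldsymbol\mu_{\phi(q)})$, so the Galois group of this field permutes the primitive ones. Its orbits are the \emph{Galois orbits}. For $0\leq\kappa\leq k-2$, each of them splits into \emph{thin Galois orbits} $\co_\kappa$, of size $p^\kappa$, under the subgroup that fixes $\Q(\boldsymbol\mu_{\phi(p^{k-\kappa})})$. Khan, Mili\'cevi\'c and Ngo \cite{KMN16} obtained the proportion $1/3-o(1)$ for a single $L$-function in each Galois orbit. Bui, Florea and Ngo \cite[Theorem 1.1]{BFN25} then proved under GRH that two twists are simultaneously nonzero for $\gg q$ characters of the orbit. We prove their theorem in the following explicit form.

\begin{thm}\label{thm:main}
Assume GRH, and fix an odd prime $p$. As $q=p^k\to\infty$, we have
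$$
\#\big\{\chi\in\co: L(\tfrac12,\chi\eta_1)L(\tfrac12,\chi\eta_2)\neq0\big\}\geq\Big(\frac1{32}-o(1)\Big)|\co|\gg q,
$$
uniformly over Galois orbits $\co$ of primitive characters modulo $q$ and over pairs $\eta_1\neq\eta_2$ of imprimitive characters modulo $q$.
\end{thm}

The proof in \cite{BFN25} has three main parts. A twisted second moment is evaluated with the help of the $p$-adic Roth theorem. Its main term is then bounded from below after an Euler product mollifier is inserted. Finally, the mollified fourth moment is bounded sharply by the method of Soundararajan \cite{Sou09} and Harper \cite{Har13}.

We work with the zeros instead. Put
\begin{equation}\label{eq:Z}
Z(\chi;\Phi)=\sum_{\gamma}\Phi\Big(\frac{\gamma\log q}{2\pi}\Big),
\end{equation}
where $\frac12+i\gamma$ runs over the nontrivial zeros of the product $L(s,\chi\eta_1)L(s,\chi\eta_2)$, counted with multiplicity. For $0<\vartheta<1$, let
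\begin{equation}\label{eq:fg}
f(x)=\frac{\sin(2\pi\vartheta x)}{2\pi\vartheta x}\qquad\text{and}\qquad g(x)=f(x/4).
\end{equation}
A central zero contributes $1$ to $Z(\chi;f^2)$, and the mean of $Z(\chi;f^2)$ tends to $1/\vartheta$. As $\vartheta\to1$, the one-level density thus fails to prove the theorem by the narrowest margin, and we take advantage of this near equality. If almost every $\chi$ had a central zero, then $f$ would have to be small at all the other zeros. This would make $Z(\chi;fg)$ close to the constant $1$. But the explicit formula shows that $Z(\chi;fg)$ correlates with
\begin{equation}\label{eq:Y}
Y(\chi)=\frac{2}{\log q}\Re\sum_{n\leq q^{3\vartheta/4}}\frac{\Lambda(n)\big(\eta_1(n)+\eta_2(n)\big)\chi(n)}{\sqrt n},
\end{equation}
whose mean tends to $0$. The estimates needed to carry this out are as follows.

\begin{thm}\label{thm:moments}
Assume GRH. Fix $0<\vartheta<1$ and $\varepsilon>0$, and suppose that $(\vartheta+\varepsilon)k\leq\kappa\leq k-2$. Let $q,\eta_1,\eta_2$ be as in Theorem \ref{thm:main}, and let $\E$ denote the average over $\chi$ in a thin Galois orbit $\co_\kappa$. Then
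\begin{equation}\label{eq:Ymoments}
\E[Y(\chi)]=o(1),\qquad \E[Y(\chi)^2]=\frac{9\vartheta^2}{8}+o(1),
\end{equation}
and
\begin{align}
\E[Z(\chi;f^2)]&=\frac1\vartheta+o(1),\label{eq:ff}\\
\E[Z(\chi;fg)Y(\chi)]&=-\frac{9\vartheta}{16}+o(1),\label{eq:fgY}\\
\E[Z(\chi;g^2)Y(\chi)^2]&=\frac{9\vartheta}{2}+o(1).\label{eq:ggYY}
\end{align}
\end{thm}

For thin orbits, \cite{BFN25} evaluates the twisted second moment but does not obtain a positive proportion. Theorem \ref{thm:moments} gives one with no further work.

\begin{thm}\label{thm:thin}
Assume GRH, and let $q,\eta_1,\eta_2$ be as in Theorem \ref{thm:main}. If $k$ is large enough in terms of $p$ and $19k/20\leq\kappa\leq k-2$, then every thin Galois orbit $\co_\kappa$ satisfies
$$
\#\big\{\chi\in\co_\kappa: L(\tfrac12,\chi\eta_1)L(\tfrac12,\chi\eta_2)\neq0\big\}\geq\frac{|\co_\kappa|}{500}.
$$
\end{thm}

\begin{rem}
We quote three textbook results: Weil's explicit formula, Mertens' estimate, and the GRH bound for character sums over primes. Everything else is proved below, and all constants are effective. The method does not recover the separate theorems of \cite{BFN25} on moments of $L$-values.
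\end{rem}

\begin{rem}
Several of the ingredients have precedents. The use of the kernel $f^2$ goes back to Montgomery \cite{Mon73}. Proposition \ref{prop:moments} is an analog for Galois orbits of the moment calculation of Hughes and Rudnick \cite{HR03}, and Radziwi\l\l\ and Soundararajan \cite{RS24} have weighted the one-level density by powers of a sum over primes. Cheer and Goldston \cite{CG93} improved a bound for simple zeros of $\zeta(s)$ by ruling out its case of equality. The extremal configuration here, with normalized zeros at half-integers, resembles the Alternative Hypothesis \cite{LR20}. The spacing of fractions used in Lemma \ref{lem:count} is a standard device; Pa\c sol and \c Turca\c s \cite[proof of Lemma 9]{PT26} apply it to Galois averages of twists of a newform. Effective second moments over Galois orbits were obtained for $p\leq7$ in \cite{KLM19}. The step that we have not seen elsewhere is the deduction of simultaneous nonvanishing in Section \ref{sec:final}.
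\end{rem}

\section{Preliminaries}

\subsection{Notation}

We assume that $k\geq2$, and reserve the letter $\ell$ for primes. The notation $o(1)$ refers to $k\to\infty$. Error terms may depend on $p$ and on the fixed parameters and test functions. They never depend on $\kappa$, on the orbit, or on $\chi,\eta_1,\eta_2$. The Fourier transform is $\widehat\Phi(u)=\int_\R\Phi(x)e^{-2\pi iux}\,dx$.

The characters modulo $q$ form a cyclic group of order $p^{k-1}(p-1)$, and the imprimitive ones form its subgroup of index $p$. Hence, if $\chi$ is primitive, then its order is divisible by $p^{k-1}$, and $\chi\eta_1$ and $\chi\eta_2$ are also primitive.

We write $a(n)=\eta_1(n)+\eta_2(n)$. For a bounded, compactly supported function $w:[0,\infty)\to\R$, we put
$$
P(\chi;w)=\frac{2}{\log q}\Re\sum_{n\geq2}\frac{\Lambda(n)a(n)\chi(n)}{\sqrt n}\,w\Big(\frac{\log n}{\log q}\Big).
$$
In particular, $Y(\chi)=P(\chi;\mathbf 1_{[0,3\vartheta/4]})$.

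\subsection{Explicit formula}

We use Weil's explicit formula \cite[Theorem 12.13]{MV07} in the following special case. Assume GRH. Let $\psi$ be a primitive character modulo $q>1$, with $\psi(-1)=(-1)^{b}$ and $b\in\{0,1\}$. If $F:\R\to\R$ is even, Lipschitz and compactly supported, then
\begin{align}
\lim_{T\to\infty}\sum_{|\gamma|\leq T}\widehat F(\gamma)&=\frac{F(0)}{2\pi}\bigg(\log\frac q\pi+\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac b2\Big)\bigg)-\frac1\pi\Re\sum_{n\geq2}\frac{\Lambda(n)\psi(n)}{\sqrt n}F\Big(\frac{\log n}{2\pi}\Big)\nonumber\\
&\qquad+2\int_0^\infty\frac{e^{-(1+2b)\pi y}}{1-e^{-4\pi y}}\big(F(0)-F(y)\big)\,dy,\label{eq:Weil}
\end{align}
where $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\psi)$.

\begin{lem}\label{lem:explicit}
Assume GRH. Fix a continuous even function $\Phi:\R\to\R$ such that $\Phi(x)\ll(1+x^2)^{-1}$ and $\widehat\Phi$ is Lipschitz and compactly supported. For every primitive $\chi$ modulo $q$, we have
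$$
Z(\chi;\Phi)=2\widehat\Phi(0)-P(\chi;\widehat\Phi)+O\Big(\frac1{\log q}\Big).
$$
\end{lem}

\begin{proof}
The decay of $\Phi$ makes \eqref{eq:Z} absolutely convergent. In \eqref{eq:Weil}, take
$$
F(y)=\frac{2\pi}{\log q}\,\widehat\Phi\Big(\frac{2\pi y}{\log q}\Big),\qquad\text{so that}\qquad\widehat F(\gamma)=\Phi\Big(\frac{\gamma\log q}{2\pi}\Big).
$$
The first term on the right of \eqref{eq:Weil} is $\widehat\Phi(0)+O(1/\log q)$. Since $F(0)-F(y)\ll y/(\log q)^2$, the integral is $O(1/(\log q)^2)$. Now add the formulas for $\psi=\chi\eta_1$ and $\psi=\chi\eta_2$.
\end{proof}

\subsection{Character averages for Galois orbits}

The next relation is known (compare \cite[Lemma 3.1]{KMN16}). We include its short proof.

\begin{lem}\label{lem:orth}
Let $0\leq\kappa\leq k-2$ and $p\nmid mn$. The average of $\chi(m)\overline\chi(n)$ over $\chi\in\co_\kappa$ vanishes unless $m^{p-1}\equiv n^{p-1}\pmod{p^{\kappa+1}}$.
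\end{lem}

\begin{proof}
Put $h=\phi(p^{k-\kappa})$. Since $p(p-1)\mid h$, every integer $1+th$ is coprime to $\phi(q)=p^\kappa h$. The automorphisms fixing $\Q(\boldsymbol\mu_h)$ therefore raise roots of unity to the powers $1+th$, with $0\leq t<p^\kappa$. Choosing any $\chi_1\in\co_\kappa$ and writing $\psi=\chi_1^h$, we get
$$
\co_\kappa=\{\chi_1\psi^t:0\leq t<p^\kappa\}.
$$
As $\chi_1$ is primitive, $\psi$ has order exactly $p^\kappa$. Summing over $t$, we see that the average vanishes unless $\psi(m)=\psi(n)$. The kernel of $\psi$ is the only subgroup of index $p^\kappa$ in the cyclic group $(\Z/q\Z)^\times$, namely $\{x:x^{p-1}\equiv1\pmod{p^{\kappa+1}}\}$.
\end{proof}

\subsection{Roots of unity and the spacing of fractions}

The following count takes the place of the $p$-adic Roth theorem.

\begin{lem}\label{lem:count}
Let $Q>1$ be a power of $p$, and let $X\geq2$. Then
$$
\sum_{\substack{mn\leq X,\ p\nmid mn,\ m\neq n\\ m^{p-1}\equiv n^{p-1}\pmod Q}}\frac1{\sqrt{mn}}\ll(\log X)^3\Big(Q^{-\frac1{2(p-1)}}+\frac{\sqrt X}{Q}\Big).
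$$
\end{lem}

\begin{proof}
Dividing $m$ and $n$ by $d=(m,n)$ preserves the conditions of summation, and $\sum_{d\leq X}1/d\ll\log X$. At the cost of one logarithm, we may thus suppose that $(m,n)=1$. Split these pairs into $O((\log X)^2)$ boxes $M\leq m<2M$, $N\leq n<2N$, with $MN\leq X$. If a box contains a pair, then
\begin{equation}\label{eq:Liouville}
Q\leq|m^{p-1}-n^{p-1}|<(4MN)^{p-1}.
\end{equation}

Each pair satisfies $m\equiv\zeta n\pmod Q$ for one of the $p-1$ solutions of $\zeta^{p-1}\equiv1\pmod Q$. If $(m,n)$ and $(m',n')$ are distinct coprime pairs in the box with the same $\zeta$, then $mn'-m'n$ is a nonzero multiple of $Q$, and so
$$
\Big|\frac mn-\frac{m'}{n'}\Big|\geq\frac{Q}{4N^2}.
$$
All these fractions lie in $(0,2M/N)$, so each $\zeta$ accounts for at most $1+8MN/Q$ pairs. The box therefore contributes at most
$$
(p-1)\Big(\frac1{\sqrt{MN}}+\frac{8\sqrt{MN}}{Q}\Big)\ll Q^{-\frac1{2(p-1)}}+\frac{\sqrt X}{Q},
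$$
where we used \eqref{eq:Liouville} for the first term.
\end{proof}

\section{Moments of sums over primes}

We first reduce the moments to their diagonal terms, and then evaluate the one diagonal sum that matters.

\begin{prop}\label{prop:moments}
Let $\vartheta,\varepsilon,\kappa$ and $\E$ be as in Theorem \ref{thm:moments}, and let $r\in\{1,2,3\}$. For $1\leq i\leq r$, fix a bounded real function $w_i$ supported in $[0,\sigma_i]$, where $\sigma_1+\dots+\sigma_r\leq2\vartheta$. If $r=1$ or $r=3$, then
$$
\E\Big[\prod_{i=1}^rP(\chi;w_i)\Big]=o(1).
$$
If $r=2$, then
$$
\E[P(\chi;w_1)P(\chi;w_2)]=\frac2{(\log q)^2}\sum_{n\geq2}\frac{\Lambda(n)^2|a(n)|^2}{n}\,(w_1w_2)\Big(\frac{\log n}{\log q}\Big)+o(1).
$$
\end{prop}

\begin{proof}
Write $2\Re z=z+\overline z$ in each factor and multiply out. Each term involves prime powers $n_1,\dots,n_r$ coprime to $p$, with $n_i\leq q^{\sigma_i}$. Let $m$ be the product of the $n_i$ that come with $\chi$, and $n$ the product of those that come with $\overline\chi$. This gives
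$$
\prod_{i=1}^rP(\chi;w_i)=\sum_{\substack{mn\leq q^{2\vartheta}\\ p\nmid mn}}\frac{c(m,n)}{\sqrt{mn}}\chi(m)\overline\chi(n),
$$
where the coefficients do not depend on $\chi$ and satisfy
$$
c(m,n)\ll\Big(\frac1{\log q}\sum_{d\mid mn}\Lambda(d)\Big)^r=\Big(\frac{\log mn}{\log q}\Big)^r\ll1.
$$
We apply Lemma \ref{lem:orth}, and then Lemma \ref{lem:count} with $X=q^{2\vartheta}$ and $Q=p^{\kappa+1}\geq q^{\vartheta+\varepsilon}$. The contribution of the terms $m\neq n$ to the average is
$$
\ll(\log q)^3\big(q^{-\frac{\vartheta}{2(p-1)}}+q^{-\varepsilon}\big)=o(1).
$$

It remains to consider the terms $m=n$. For $r=1$ there are none. For $r=2$ we must have $n_1=n_2$, with exactly one of the two factors conjugated, and this gives the stated main term. For $r=3$ one of the $n_i$ must be the product of the other two. They are then $\ell^i,\ell^j,\ell^{i+j}$ in some order, and such terms contribute
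\[
\ll\frac1{(\log q)^3}\sum_\ell\sum_{i,j\geq1}\frac{(\log\ell)^3}{\ell^{i+j}}\ll\frac1{(\log q)^3}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:diag}
Assume GRH. For fixed $\sigma>0$, we have
$$
\frac2{(\log q)^2}\sum_{n\leq q^\sigma}\frac{\Lambda(n)^2|a(n)|^2}{n}=2\sigma^2+o(1).
$$
\end{lem}

\begin{proof}
The prime $p$ and the higher prime powers contribute $O(1)$ to the sum. For $\ell\neq p$ we have $|a(\ell)|^2=2+2\Re\eta(\ell)$, where $\eta=\eta_1\overline{\eta_2}$ is nonprincipal. Mertens' estimate $\sum_{\ell\leq y}(\log\ell)/\ell=\log y+O(1)$ and partial summation give
\begin{equation}\label{eq:Mertens}
2\sum_{\ell\leq y}\frac{(\log\ell)^2}{\ell}=(\log y)^2+O(\log y)\qquad(y\geq2).
\end{equation}
With $y=q^\sigma$, this accounts for the main term. It now suffices to show that
$$
\sum_{\ell\leq q^\sigma}\frac{\eta(\ell)(\log\ell)^2}{\ell}\ll(\log\log q)^2.
$$
For the primes $\ell\leq y_0:=(\log q)^6$, this follows from \eqref{eq:Mertens}. Under GRH we have $\sum_{\ell\leq y}\eta(\ell)\log\ell\ll\sqrt y\,(\log qy)^2$ for $y\geq2$, with an absolute constant \cite[Theorem 13.7]{MV07}. By partial summation, the primes $y_0<\ell\leq q^\sigma$ contribute $\ll(\log q)^3/\sqrt{y_0}=1$.
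\end{proof}

\section{Proof of Theorem \ref{thm:moments}}

Since $Y(\chi)=P(\chi;\mathbf 1_{[0,3\vartheta/4]})$, the estimates \eqref{eq:Ymoments} follow from Proposition \ref{prop:moments} and from Lemma \ref{lem:diag} with $\sigma=3\vartheta/4$. In particular, $|Y|$ and $Y^2$ have bounded means. The error term in Lemma \ref{lem:explicit} therefore contributes $o(1)$ to each of the averages below.

The functions in \eqref{eq:fg} have Fourier transforms
$$
\widehat f=\frac1{2\vartheta}\mathbf 1_{[-\vartheta,\vartheta]}\qquad\text{and}\qquad\widehat g=\frac2\vartheta\mathbf 1_{[-\vartheta/4,\vartheta/4]}.
$$
The transforms of $f^2$, $fg$ and $g^2$ are convolutions of these, so they are continuous and piecewise linear, and Lemma \ref{lem:explicit} applies to all three. They are supported in $|u|\leq2\vartheta$, $|u|\leq5\vartheta/4$ and $|u|\leq\vartheta/2$, respectively, and
\begin{equation}\label{eq:transforms}
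\widehat{f^2}(0)=\frac1{2\vartheta},\qquad\widehat{fg}(u)=\frac1{2\vartheta}\ \text{ for }|u|\leq\frac{3\vartheta}4,\qquad\widehat{g^2}(0)=\frac2\vartheta.
\end{equation}
Hence
\begin{align*}
\E[Z(\chi;f^2)]&=\frac1\vartheta-\E\big[P(\chi;\widehat{f^2})\big]+o(1),\\
\E[Z(\chi;fg)Y(\chi)]&=\frac1\vartheta\E[Y(\chi)]-\E\big[P(\chi;\widehat{fg})Y(\chi)\big]+o(1),\\
\E[Z(\chi;g^2)Y(\chi)^2]&=\frac4\vartheta\E[Y(\chi)^2]-\E\big[P(\chi;\widehat{g^2})Y(\chi)^2\big]+o(1).
\end{align*}
Proposition \ref{prop:moments} applies to the last average in each line, because
$$
2\vartheta=\frac{5\vartheta}4+\frac{3\vartheta}4=\frac\vartheta2+\frac{3\vartheta}4+\frac{3\vartheta}4.
$$
In the first and third lines this average is $o(1)$. In the second line, by \eqref{eq:transforms} and Lemma \ref{lem:diag}, it is
$$
\frac1{2\vartheta}\cdot\frac{9\vartheta^2}8+o(1)=\frac{9\vartheta}{16}+o(1).
$$
Together with \eqref{eq:Ymoments}, this proves \eqref{eq:ff}, \eqref{eq:fgY} and \eqref{eq:ggYY}.
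\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:thin}}\label{sec:final}

We work in the setting of Theorem \ref{thm:moments} and drop $\chi$ from the notation. Let $V=1$ if $L(\frac12,\chi\eta_1)L(\frac12,\chi\eta_2)=0$, and $V=0$ otherwise. The proportion of simultaneous nonvanishing in $\co_\kappa$ is then $\delta=\E[1-V]$.

When $V=1$, remove one zero with $\gamma=0$ from the sum \eqref{eq:Z}. Since $f(0)=g(0)=1$, this lowers each of $Z(f^2)$, $Z(fg)$ and $Z(g^2)$ by $V$. By GRH, $f$ and $g$ are real at the remaining normalized zeros. Thus $Z(f^2)-V\geq0$, and the Cauchy--Schwarz inequality over these zeros gives
\begin{equation}\label{eq:key}
\big(Z(fg)-V\big)^2\leq\big(Z(f^2)-V\big)\big(Z(g^2)-V\big)\leq\big(Z(f^2)-V\big)Z(g^2).
\end{equation}
Now write
$$
Z(fg)Y=\big(Z(fg)-V\big)Y-(1-V)Y+Y.
$$
By \eqref{eq:key} and the Cauchy--Schwarz inequality over $\chi$,
$$
\big|\E[Z(fg)Y]\big|\leq\sqrt{\E[Z(f^2)-V]\;\E[Z(g^2)Y^2]}+\sqrt{\delta\,\E[Y^2]}+\big|\E[Y]\big|.
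$$
Since $\E[V]=1-\delta$, Theorem \ref{thm:moments} turns this into
$$
\frac{9\vartheta}{16}\leq\sqrt{\Big(\frac1\vartheta-1+\delta\Big)\frac{9\vartheta}2}+\sqrt{\frac{9\vartheta^2\delta}8}+o(1).
$$
After multiplying by $\sqrt8/3$, we obtain
\begin{equation}\label{eq:final}
\frac{3\vartheta}{\sqrt{32}}\leq2\sqrt{1-\vartheta+\vartheta\delta}+\vartheta\sqrt\delta+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa=k-2$. Let $\delta_*$ be the lower limit, as $k\to\infty$, of the least value of $\delta$ over all $\co_{k-2}$, $\eta_1$ and $\eta_2$. For every fixed $\vartheta<1$, the number $\delta_*$ satisfies \eqref{eq:final} with no error term. Letting $\vartheta\to1$ gives $3/\sqrt{32}\leq3\sqrt{\delta_*}$, that is, $\delta_*\geq1/32$. A Galois orbit $\co$ is a disjoint union of thin orbits $\co_{k-2}$. It therefore inherits this proportion, and it has $|\co|\geq q/p^2$.
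\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Define $\delta_*$ in the same way, now allowing all $19k/20\leq\kappa\leq k-2$. Then $\delta_*$ satisfies \eqref{eq:final} with no error term for every $\vartheta<19/20$, and by continuity also for $\vartheta=19/20$. At this value the left side exceeds $0.503$. If $\delta_*\leq1/500$, the right side would be less than $0.456+0.043=0.499$. Hence $\delta_*>1/500$.
\end{proof}

\end{document}
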